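# A dimension count for the Blum-Smith–Derksen bound on rational invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blum-Smith and Derksen proved that $\beta_{\mathrm{field}}\le 2D_{\mathrm{span}}+1$ for a faithful representation of a finite group whose order is invertible in the ground field. We prove this by comparing the dimensions of two vector spaces. The proof works over every field, so it also removes the hypothesis on the characteristic. The bound remains sharp in the modular case.

## 1. Introduction

Let $k$ be a field, $V$ a finite-dimensional $k$-vector space, and $G\subseteq GL(V)$ a finite group. Write
$$
S=k[V]=k[x_1,\dots,x_n],\qquad L=k(x_1,\dots,x_n),\qquad K=L^G .
$$
The *field Noether number* $\beta_{\mathrm{field}}$ is the least $d$ such that the invariant polynomials of degree at most $d$ generate the field $K$ over $k$. The *spanning degree* $D_{\mathrm{span}}$ is the least $d$ such that the polynomials of degree at most $d$ span $L$ as a $K$-vector space.

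**Previous results.** Fleischmann, Kemper and Woodcock [FKW] proved $\beta_{\mathrm{field}}\le |G|$ over every field. Work of Edidin and Katz [EK] gives $\beta_{\mathrm{field}}\le 3$ in characteristic zero when $V$ contains the regular representation. Blum-Smith and Derksen [BD, Theorem 1.1] generalized the latter to the sharp bound
$$
\beta_{\mathrm{field}}\le 2D_{\mathrm{span}}+1\qquad\text{when }\operatorname{char}k\nmid |G| .
$$
The survey of known bounds in [BCGMS, §1], from April 2026, records this theorem with the same hypothesis. I know of no proof other than the original one, and of no earlier extension to the modular case.

**What is new.** We give a short, elementary proof of the following stronger statement. For $a\in L$, let
$$T(a)=\sum_{g\in G}ga .$$

> **Theorem.** Let $k$ be any field and put $D=D_{\mathrm{span}}$. Then $K$ is generated as a field over $k$ by the polynomials $T(m)$, where $m$ runs over the monomials of degree at most $2D+1$. In particular,
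> $$\beta_{\mathrm{field}}\le 2D_{\mathrm{span}}+1 .$$

Section 2 is the entire proof. Section 3 compares it with earlier work. Section 4 contains complements that the proof does not use.

## 2. The proof

The map $T\colon L\to K$ is $K$-linear. It is nonzero, because distinct automorphisms of a field are linearly independent (Dedekind's lemma). Under the hypothesis of [BD], it is enough to note that $T(1)=|G|\neq0$. Hence $T(L)=K$.

Let $F\subseteq K$ be the field generated over $k$ by the $T(m)$ with $\deg m\le 2D+1$. Let $W_d\subseteq L$ be the $F$-span of the monomials of degree at most $d$. Each $W_d$ is finite-dimensional over $F$, and $T(W_{2D+1})\subseteq F$. So there is an $F$-linear map
$$
W_{D+1}\longrightarrow \operatorname{Hom}_F(W_D,F),\qquad a\longmapsto\bigl(b\mapsto T(ab)\bigr).
$$
This map is injective. Indeed, if $T(aW_D)=0$, then $T(aL)=0$, since $W_D$ spans $L$ over $K$. Thus $aL\ne L$, and so $a=0$.

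Therefore $\dim_F W_{D+1}\le\dim_F W_D$, which forces $W_{D+1}=W_D$. So $W_D$ is stable under multiplication by every $x_i$. As it contains $1$, it equals $F[x_1,\dots,x_n]$. A domain of finite dimension over a field is a field, so $W_D=L$. Hence
$$
K=T(L)=T(W_D)\subseteq F. \qquad\blacksquare
$$

## 3. Comparison and credit

The proof in [BD, §2] has five steps:

1. Reduce to algebraically closed $k$.
2. Show, with Gröbner bases, that the coefficients of any generating set of the generic orbit ideal $I=\ker(K[X_1,\dots,X_n]\to L)$, $X_i\mapsto x_i$, generate $K$.
3. Show, again with Gröbner bases, that $I$ is generated in degree at most $D+1$.
4. Prove a graded normal basis theorem.
5. Decompose the low-degree polynomials into irreducible representations, and compute generators of $I$ from matrix equations in each isotypic component.

Section 2 needs no base change, ideal, Gröbner basis, normal basis or representation theory. It does not even use $[L:K]=|G|$ or $K=\operatorname{Frac}(S^G)$. The saving comes from counting dimensions over the candidate field $F$ instead of over $K$.

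Two ingredients are shared with [BD]. The nondegeneracy of the trace form $T(ab)$ is used in [BD, §2.4] to solve the matrix equations. The standard fact that a degree filtration which stops growing once stops for good is used in [BD, §4.3], over $K$, to bound $D_{\mathrm{span}}$.

The pairing between degrees $D+1$ and $D$ is also the Hankel pairing of the multivariate Prony method, which recovers a finite set of points from its moments; see [KPRO] and [W, §1]. The equality $W_{D+1}=W_D$ is analogous to the flatness condition of Curto and Fialkow [CF]. No result from that literature is used here.

## 4. Complements

Throughout this section, $D=D_{\mathrm{span}}$.

### 4.1. The finer bound in the original proof

Let $D_I$ be the least $e$ such that $I$ is generated in degree at most $e$. On the way to its main theorem, [BD] obtains $\beta_{\mathrm{field}}\le\max(D+D_I,\,2D)$. The same pairing recovers this bound and removes the maximum.

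**Proposition 1.** *Over any field, $\beta_{\mathrm{field}}\le D+D_I$.*

*Proof.* Now let $F$ be generated over $k$ by the $T(m)$ with $\deg m\le D+D_I$. As in Section 2, an element $a\in L$ is zero if and only if $T(ax^\gamma)=0$ for all $|\gamma|\le D$. So a polynomial $\sum_{|\alpha|\le D_I}c_\alpha X^\alpha\in K[X]$ lies in $I$ if and only if
$$
\sum_\alpha c_\alpha\,T(x^{\alpha+\gamma})=0\qquad\text{for all }|\gamma|\le D .
$$
This linear system has coefficients in $F$, so its solution space has a basis defined over $F$. Hence $I$ is generated by elements of $F[X]$.

Choose an $F$-linear projection $\pi\colon K\to F$ and apply it coefficientwise to $K[X]$. The resulting map is $F[X]$-linear, so $\pi(I)\subseteq I$. Given $c\in K$, write $c=f/h$ with $f,h\in S$ and $h\neq0$. Then $f(X)-c\,h(X)\in I$, and therefore $f(X)-\pi(c)h(X)\in I$. Substituting $X=x$ gives $c=\pi(c)\in F$. $\blacksquare$

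The second paragraph reproves step 2 above, a principle that [BD] traces to Müller-Quade and Beth [MB].

### 4.2. The regular representation

**Corollary 2.** *Over any field, if $V$ contains the regular representation of $G$, then $\beta_{\mathrm{field}}\le3$.*

*Proof.* By the Theorem it suffices to show $D\le1$, for which we follow [BD, §3.1]. Choose $v\in V$ whose $|G|$ translates are linearly independent. Choose linear forms $y_h$, for $h\in G$, with $y_h(g^{-1}v)=\delta_{g,h}$.

The matrix $(gy_h)_{g,h}$ evaluates to the identity at $v$, so it is nonsingular over $L$. Applying every $g\in G$ to a $K$-linear relation among the $y_h$ shows that its coefficient vector lies in the kernel of this matrix. So the $y_h$ are linearly independent over $K$. Since $[L:K]=|G|$, they span $L$. $\blacksquare$

### 4.3. Sharpness in the modular case

Sharpness in characteristic zero is shown in [BD, §3.3].

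**Proposition 3.** *For every prime $p$, the equality $\beta_{\mathrm{field}}=2D+1$ holds for some nontrivial $p$-group in characteristic $p$. For odd $p$, there are such examples with $D$ arbitrarily large.*

*Proof.* Let $p$ be odd, let $q=p^r$ with $r\geq 1$, and let $k\supseteq\mathbb F_q$. Let $G=(\mathbb F_q,+)$ act on $k[x,y,z]$ by
$$
g_t\colon\quad x\mapsto x,\qquad y\mapsto y+tx,\qquad z\mapsto z+2ty+t^2x .
$$
Both $x$ and $\delta=y^2-xz$ are invariant. So $L=K(y)$, and $1,y,\dots,y^{q-1}$ span $L$ over $K$. Since $y^2=xz+\delta$ with $x,\delta\in K$, the power $y^i$ is a $K$-linear combination of monomials in $y,z$ of degree at most $\lceil i/2\rceil$. Hence $D\le(q-1)/2$.

Let $\sigma$ be the $k$-automorphism that fixes $x$ and $z$ and sends $y$ to $-y$. Then $\sigma g_t\sigma=g_{-t}$, so $\sigma$ preserves $S^G$. For $f\in S^G$, the invariant $f-\sigma f$ is divisible by $y$. It is therefore divisible by
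$$N=\prod_{t\in\mathbb F_q}(y+tx),$$
which has degree $q$. So $\sigma$ fixes every invariant polynomial of degree less than $q$. But $N$ is invariant and $\sigma N=-N\neq N$. Thus
$$q\le\beta_{\mathrm{field}}\le2D+1\le q .$$

For $p=2$, let $G=\mathbb Z/4$ permute variables $x_i$, $i\in\mathbb Z/4$, cyclically. Then $D\le 1$ by the proof of Corollary 2. The invariants of degree at most $2$ are spanned by orbit sums of monomials, and each of these sums is fixed by the substitution $x_i\mapsto x_{-i}$. The invariant $\sum_i x_i^2x_{i+1}$ is not fixed. Thus $3\le\beta_{\mathrm{field}}\le 2D+1\le 3$. $\blacksquare$
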